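# Inflation along a surface of negative square by an explicit Thom form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Usher showed that a symplectic form can be inflated along a symplectic surface of negative square, in general past the point where the area of the surface vanishes. Their proof uses symplectic sums with ruled surfaces. We prove the theorem in full by adding one exact term to the classical inflation form and computing one wedge product.

## 1. Introduction

Let $(M,\omega)$ be a symplectic 4-manifold. Let $C\subset M$ be a closed, connected, embedded symplectic surface of class $e$, with
$$e\cdot e=-k<0,\qquad \omega(e)=a .$$
Put $h=k+1$ if $C$ is a sphere and $k$ is odd, and $h=k$ otherwise.

**Theorem.** *Let $0<T<2a/h$ and let $U$ be a neighbourhood of $C$. There is a closed 2-form $\eta$, compactly supported in $U$ and Poincaré dual to $e$, such that $\omega+t\eta$ is symplectic for all $t\in[0,T]$.*

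In particular, $[\omega]+t\,\mathrm{PD}(e)$ contains a symplectic form for every $t\in[0,2a/h)$. This is the main theorem of Li and Usher [LU, Theorem 1.1].

### Previous work

Inflation along surfaces of nonnegative square is due to Lalonde and McDuff [La, LM]. For surfaces of negative square, the classical rotation-invariant Thom form gives a direct proof in the range $t<a/k$. See Buşe [Bu], McDuff–Opshtein [MO, §5] and Chakravarthy–Payette–Pinsonnault [CPP, §3.2]. A rotation-invariant deformation cannot go further. The fixed surface of a symplectic circle action is symplectic, whereas the area $a-kt$ of $C$ vanishes at $t=a/k$. For $(-2)$-spheres, local deformations through area zero are known from the geometry of $T^*S^2$; see Seidel [Se] and Shevchishin [Sh].

To my knowledge, the only previous proof of the full statement is that of [LU]. It has three ingredients.

1. It needs symplectic forms in prescribed classes on an $S^2$-bundle over $C$. Three cases are treated separately. For odd $k$ and positive genus, the argument rests on the description of the Kähler cone of the projectivization of a stable rank two bundle.
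2. It needs a symplectic section of square $+k$ in that bundle, obtained in general by smoothing a nodal curve.
3. It uses the symplectic sum of Gompf and McCarthy–Wolfson [Go, MW], followed by an identification of the sum with $M$.

### What is new

The proof below needs none of these ingredients. It writes down $\eta$ by one formula, (4), valid for every genus and both parities of $k$. It also shows that the deformation can be taken to be a straight line, with arbitrarily small support, over the whole range.

Apart from elementary facts about connections on line bundles, we use two textbook results.

**(N) Neighbourhood theorem** (Moser, Weinstein; [MS, §§3.2, 3.4]). Two closed connected symplectic surfaces in symplectic 4-manifolds that have the same genus, area and self-intersection have symplectomorphic neighbourhoods, by a map taking one surface to the other.

**(T) Thom class** ([BT, Propositions 6.18, 6.24]). A closed, compactly supported 2-form on a tubular neighbourhood of $C$, with integral $1$ over each normal disc, is Poincaré dual to $C$.

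The idea is to use the freedom in (N) to put the curvature of the normal bundle into an annulus, where we model it on the round sphere. The structure equations of the sphere then supply a 1-form $\lambda$ that breaks the rotational symmetry.

### Conventions

Angles lie in $S^1=\mathbb R/2\pi\mathbb Z$. We orient $C$ by $\omega$, and use this orientation to compare 2-forms on $C$ pointwise. Pullbacks from $C$ to a bundle over $C$ are not written.

On a Hermitian line bundle over $C$, write a local unitary fibre coordinate as $z=\sqrt{2\rho}\,e^{i\psi}$. A unitary connection is given by a 1-form $\alpha$ off the zero section, locally equal to $d\psi$ plus a 1-form on $C$. Then $\kappa=d\alpha$ is a 2-form on $C$, and the bundle has degree $-\frac1{2\pi}\int_C\kappa$. The form $\rho\alpha$ is smooth across the zero section, since $\rho\,d\psi=\frac12\operatorname{Im}(\bar z\,dz)$.

## 2. Proof of the theorem

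### Step 1. A model for the normal bundle

Embed an annulus $A=[0,2]\times S^1$ in $C$, with oriented coordinates $(u,\varphi)$. If $C$ has positive genus, take $A$ nonseparating. Fix a smooth nondecreasing function $\theta(u)$ on $\mathbb R$, equal to $0$ for $u\le\frac13$ and to $\pi$ for $u\ge\frac23$. On $A\times\mathbb C$ take the connection
$$\alpha=d\psi-\Big(\frac h2\cos\theta(u)+\frac{h-k}{\pi}\,\theta(u-1)\Big)d\varphi .$$
The bracket equals $h/2$ near $u=0$ and $h/2-k$ near $u=2$. So near each boundary circle the connection is flat, with holonomy $(-1)^h$.

There is a flat Hermitian line bundle on $C$ with this holonomy around both circles. If $h$ is even, take the trivial bundle. If $h$ is odd, then $C$ has positive genus, so some loop crosses $A$ exactly once. Take the $\{\pm1\}$-valued holonomy given by mod 2 intersection with that loop.

A flat bundle on a collar is determined by its holonomy. We may therefore glue $A\times\mathbb C$ to the part of this flat bundle outside $A$. The result is a line bundle $L\to C$ with a connection $\alpha$ that is flat outside $A$. Put $B=[0,1]\times S^1\subset A$. Then $\kappa=d\alpha$ satisfies
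$$\kappa=\tfrac h2\sin\theta\,d\theta\wedge d\varphi\ge0\ \text{ on }B,\qquad \kappa\le0\ \text{ off }B,\qquad \int_B\kappa=2\pi h,\qquad \int_C\kappa=2\pi k. \tag{1}$$
In particular $L$ has degree $-k$.

Over $B$, off the zero section, define real 1-forms $\lambda,\mu$ by
$$\lambda+i\mu=e^{i\psi}\big(d\theta+i\tfrac h2\sin\theta\,d\varphi\big).$$
They vanish near $\partial B$, and we extend them by zero. The form $\sqrt\rho\,\lambda$ is smooth on all of $L$, because $\sqrt{2\rho}\,e^{i\psi}=z$.

Over $B$ we have $\alpha=d\psi-\frac h2\cos\theta\,d\varphi$, and differentiation gives $d(\lambda+i\mu)=i\alpha\wedge(\lambda+i\mu)$. Thus $d\lambda=\mu\wedge\alpha$. Also $\lambda\wedge\mu=\kappa$ there, by (1). Hence
$$\alpha\wedge d\lambda=0,\qquad \lambda\wedge d\lambda=\alpha\wedge\kappa\qquad\text{over }B. \tag{2}$$
Since $\lambda$ is a combination of $du$ and $d\varphi$, it restricts to zero on the fibres, and its product with any 2-form on $C$ is zero.

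### Step 2. A model for $\omega$

Since $T<2a/h$, there is a positive area form $\sigma_0$ on $C$ of total area $2\pi a-\pi hT$. Put
$$\sigma=\sigma_0+\tfrac T2\,\kappa\ \text{ on }B,\qquad \sigma=\sigma_0\ \text{ off }B .$$
This is smooth because $\kappa$ vanishes near $\partial B$. By (1) it is a positive area form of total area $2\pi a$.

The closed form $\frac1{2\pi}\big(\sigma+d(\rho\alpha)\big)$ is symplectic near the zero section of $L$. The zero section is a symplectic surface of area $a$ and square $-k$. By (N), for small $\varepsilon>0$ we may identify $D=\{\rho<\varepsilon\}\subset L$ with a neighbourhood of $C$ in $U$ so that
$$2\pi\omega=\sigma+d(\rho\alpha).$$
We take $\varepsilon$ so small that
$$\sigma_0>\varepsilon|\kappa| . \tag{3}$$

### Step 3. The Thom form

Let $b(\rho)$ be a smooth nonincreasing function, equal to $1$ for $\rho\le\varepsilon/2$ and to $0$ for $\rho\ge2\varepsilon/3$. For $0\le\rho<\varepsilon$ put
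$$F=b^2\cdot(1-\rho/\varepsilon),\qquad G=\sqrt{F(1-F)}=b\,\sqrt{(1-\rho/\varepsilon)(1-F)} .$$
The function $F$ is nonincreasing and goes from $1$ to $0$. The function $G$ is smooth for $\rho>0$. Define
$$\boxed{\,2\pi\eta=d(G\lambda-F\alpha)=d\big(G\lambda+(1-F)\alpha\big)-\kappa .\,} \tag{4}$$
Without the term $G\lambda$, this is the classical inflation form.

For $\rho\le\varepsilon/2$ we have
$$(1-F)\alpha=\varepsilon^{-1}\rho\alpha,\qquad G\lambda=\varepsilon^{-1}\sqrt{\varepsilon-\rho}\,\sqrt\rho\,\lambda .$$
So the second expression in (4) shows that $\eta$ is smooth across $C$. It is closed and compactly supported in $D$. On a fibre it restricts to $-\frac1{2\pi}F'\,d\rho\wedge d\psi$, whose integral is $1$. By (T), its extension by zero represents $\mathrm{PD}(e)$.

### Step 4. Nondegeneracy

Fix $t\in[0,T]$. Put $x=\rho-tF$ and $y=tG$, and let primes denote $d/d\rho$. Note that $x'=1-tF'\ge1$. On $D\setminus C$,
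$$\Omega:=2\pi(\omega+t\eta)=\sigma+d(x\alpha+y\lambda)=d\rho\wedge(x'\alpha+y'\lambda)+(\sigma+x\kappa+y\,d\lambda).$$
Each of the last two summands has square zero: the first is decomposable, and the second does not involve $d\rho$. So $\Omega^2$ is twice their product. By (2) and the sentence following it,
$$\Omega^2=2\,d\rho\wedge\alpha\wedge Q,\qquad
Q=\begin{cases}x'(\sigma+x\kappa)+yy'\kappa&\text{over }B,\\ x'(\sigma+x\kappa)&\text{elsewhere.}\end{cases} \tag{5}$$
Since $y^2=t^2F(1-F)$, we have $yy'=t^2F'\,(\frac12-F)$. Thus $Q$ is smooth up to $\rho=0$. The form $d\rho\wedge\alpha\wedge\sigma_0$ extends to a volume form on $L$, and (5) holds on all of $D$ by continuity. It therefore suffices to show that $Q>0$ for $0\le\rho<\varepsilon$.

*Off $B$* we have $\kappa\le0$, so (3) gives
$$Q=x'(\sigma_0+\rho\kappa-tF\kappa)\ \ge\ x'(\sigma_0-\varepsilon|\kappa|)>0 .$$

*On $B$* we have $\kappa\ge0$. Substitute
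$$x=\big(\rho-\tfrac t2\big)+t\big(\tfrac12-F\big),\qquad yy'=(1-x')\,t\big(\tfrac12-F\big)$$
into (5). Using $t\le T$ and (3), we get
$$Q=x'\Big(\sigma_0+\big(\rho+\tfrac{T-t}2\big)\kappa\Big)+t\big(\tfrac12-F\big)\kappa\ >\ \Big[\varepsilon x'+t\big(\tfrac12-F\big)\Big]\kappa .$$
If $\rho\ge\varepsilon/2$, the square bracket is positive because $F\le\frac12$. If $\rho\le\varepsilon/2$, it is positive because $\varepsilon x'=\varepsilon+t$ and $F\le1$. Hence $Q>0$.

So $\omega+t\eta$ is symplectic on $D$. Outside $D$ it equals $\omega$. $\qquad\blacksquare$

## 3. Remarks

These remarks are not used in the proof.

**Sources of the formula.** For $h=2$, the forms $\lambda,\mu,\alpha$ over $B$ are the Maurer–Cartan forms of $SO(3)$ in Euler angles. Where $\kappa>0$, the identities (2) and $\lambda\wedge d\alpha=0$ say that $(\alpha,\lambda)$ is a Cartan structure in the sense of Geiges and Gonzalo [GG]. Formula (4) was suggested by the fibre area form of a flat $S^2$-bundle, written in polar coordinates about a section. The point $(\frac12-F,\,G)$ traces a semicircle, which is a meridian of the fibre. This is all that remains of the ruled surface of [LU].

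**The constant $2a/h$.** The classical form needs $\sigma>t\kappa$ along $C$, which gives $t<a/k$. The term $yy'\kappa$ in (5) relaxes this to $\sigma>\frac t2\kappa$, which accounts for the factor $2$. Parity enters only in the gluing of Step 1. A flat connection with holonomy $-1$ extends over the complement of a nonseparating annulus, but not over a disc. So on a sphere we round $k$ up to an even number.

**Sharpness.** For a Thom form $\eta$ supported in a tubular neighbourhood $U$,
$$\int_U(\omega+t\eta)^2=\int_U\omega^2+t(2a-kt);$$
compare [LU, Remark 2.2]. If $t>2a/k$, this is negative for small $U$. So when $h=k$, the constant $2a/h$ in the theorem cannot be increased. Sharpness in general is discussed in [LU, §1].
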